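\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\tqg}{\bm{K_{tq}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Bounded oscillation and truncation]{A short route from bounded oscillation\\ to truncation quasi-greediness}
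\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Berasategui linked the theory of partial unconditionality with greedy approximation by proving that a basis of a quasi-Banach space is bounded-oscillation unconditional if and only if it is truncation quasi-greedy, and that it is enough to test sets of oscillation one. We give a short proof of their theorem, in which both properties are read off from one estimate, obtained by rounding a vector of largest norm in a cube. The resulting bound for the truncation quasi-greedy constant has optimal order. We also replace their construction of a nearly unconditional basis lacking these properties with a single explicit norm.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A normalized weakly null sequence in a Banach space may have no unconditional subsequence, as Maurey and Rosenthal showed in \cite{MR}. One can still look for subsequences on which certain coordinate projections, chosen according to the size of the coefficients, are under control. Elton's near unconditionality \cite{Elton} and the bounded-oscillation unconditionality of Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} came out of this search; see \cite{Zhu} for recent progress. Greedy approximation also selects coefficients by size, and Albiac, Ansorena and Berasategui \cite{AAB1,AAB} found that both notions have exact counterparts in that theory. The purpose of this note is to simplify the proofs of the main results of \cite{AAB}, whose terminology we now recall.

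Let $\XX$ be a quasi-Banach space over $\FF=\mathbb{R}$ or $\mathbb{C}$. A \emph{basis} of $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that admits a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. In particular, $\xx_n^*(f)\to0$ for all $f\in\XX$. Let $\EE$ be the set of unimodular scalars. For $A\subset\NN$ finite and $\varepsilon\in\EE^\NN$ write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n .
\]
We let $\varepsilon(f)\in\EE^\NN$ be the sequence of signs of the coefficients of $f$, the sign of $0$ being $1$, and we put $\norm{f}_\infty=\sup_n\abs{\xx_n^*(f)}$. If $A\ne\emptyset$, the \emph{oscillation} of $f$ on $A$ is
\[
\osc(f,A)=\frac{\max_{n\in A}\abs{\xx_n^*(f)}}{\min_{n\in A}\abs{\xx_n^*(f)}},
\]
where $0/0=1$ and $a/0=\infty$ for $a>0$.

Both forms of partial unconditionality concern the inequality
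\begin{equation}\label{eq:proj}
\norm{S_A(f)}\le C\norm{f}.
\end{equation}
The basis is \emph{nearly unconditional} if for each $0<t\le1$ there is $C$ such that \eqref{eq:proj} holds whenever $\norm{f}_\infty\le 1$ and $\abs{\xx_n^*(f)}\ge t$ for all $n\in A$. For $1\le d\le D<\infty$, it is \emph{$(D,d)$-bounded-oscillation unconditional} if there is $C$ such that \eqref{eq:proj} holds whenever $\osc(f,A)\le D$ and $A$ splits into successive nonempty sets $A_1<\dots<A_m$ with $m\le\min A_1$ and $\osc(f,A_j)\le d$ for all $j$. It is \emph{bounded-oscillation unconditional} if this is so for all pairs $(D,d)$.

For $0<t\le 1$, let $\Phi(t)\in[1,\infty]$ be the best constant in \eqref{eq:proj} under the sole condition $\osc(f,A)\le1/t$. When $d=D$ we may always take $m=1$. Hence $\XB$ is bounded-oscillation unconditional exactly when $\Phi$ is finite everywhere, and $(1,1)$-bounded-oscillation unconditional exactly when $\Phi(1)<\infty$.

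On the nonlinear side, a finite set $A$ is a \emph{greedy set} of $f$ if no coefficient of $f$ outside $A$ exceeds in modulus a coefficient inside $A$. The basis is \emph{truncation quasi-greedy} if for some $C$
\begin{equation}\label{eq:tqg}
\min_{n\in A}\abs{\xx_n^*(f)}\,\norm{\Ind_{\varepsilon(f),A}}\le C\norm{f}
\end{equation}
for every $f$ and every nonempty greedy set $A$ of $f$; the least such $C$ is $\tqg$. This inequality appears in \cite[Lemma 2.2]{DKKT}, and the name comes from \cite{AABBL}. The main theorem of \cite{AAB} is the following.

\begin{theorem}[{\cite[Theorem 1.5]{AAB}}]\label{thm:main}
For a basis $\XB$ of a quasi-Banach space, these conditions are equivalent.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item\label{it:bou} $\XB$ is bounded-oscillation unconditional.
\item\label{it:one} $\XB$ is $(1,1)$-bounded-oscillation unconditional.
\item\label{it:tqg} $\XB$ is truncation quasi-greedy.
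\end{enumerate}
\end{theorem}

The substance of the theorem is that \ref{it:one} implies the other two conditions. The only earlier proof we know of is that of \cite{AAB}, which has three stages. A perturbation argument bounds $\Phi(t)$ for $t$ near $1$. Two lemmas extend the bound to all $t$, giving \ref{it:bou}. A further argument, with its own decomposition and its own extremal sets, leads from \ref{it:bou} to \ref{it:tqg}. The convexity theorem \cite[Theorem 2.2]{AABW} is invoked three times along the way.

Our proof has one stage. Instead of estimating projections, we estimate the largest norm in the cube spanned by the signed basis vectors. Rounding a vector of largest norm to a vertex produces an error that lies in a multiple of the same cube, and so does flattening the coefficients of $f$. Maximality absorbs both errors in one inequality, and \ref{it:bou} and \ref{it:tqg} follow by looking at two points of the cube. The convexity theorem, the two extension lemmas and the separate passage from \ref{it:bou} to \ref{it:tqg} are no longer needed. We quote only the Aoki--Rolewicz renorming theorem.

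Several ingredients are inherited. Flattening nearly equal coefficients and absorbing the error is done in \cite[Theorem 2.6]{AAB1} and in \cite{AAB}. The sum over geometric layers and the easy implication from \ref{it:tqg} to \ref{it:one} are taken from \cite{AAB}. The rounding is the first step of the binary expansion that underlies \cite[Theorem 2.2]{AABW}.

The companion result in \cite{AAB} separates the two kinds of partial unconditionality.

\begin{theorem}[{\cite[Theorem 1.6]{AAB}}]\label{thm:example}
For each $1\le p<\infty$, some Banach space has a nearly unconditional Schauder basis that fails to be bounded-oscillation unconditional and satisfies
\begin{equation}\label{eq:dem}
\norm{\Ind_{\varepsilon,A}}\approx\abs{A}^{1/p},\qquad A\subset\NN\text{ finite},\ \varepsilon\in\EE^\NN.
\end{equation}
\end{theorem}

The original space is a sum of finite-dimensional spaces normed by families of functionals subject to linear constraints, and the proof goes through Theorem~\ref{thm:main} and the main result of \cite{AAB1}. We write down one norm and check the definitions directly.

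The note is arranged as follows. Section~\ref{sect:main} contains the proof of Theorem~\ref{thm:main}, followed by a discussion of the constants. Section~\ref{sect:example}, which can be read independently, contains the proof of Theorem~\ref{thm:example}.

\section{Bounded-oscillation unconditionality and truncation quasi-greediness}\label{sect:main}\noindent
By the Aoki--Rolewicz theorem (see \cite[Chapter 1]{KPR}), every quasi-norm is equivalent to one that satisfies
\[
\norm{f+g}^p\le\norm{f}^p+\norm{g}^p
\]
for some $0<p\le1$. Such a quasi-norm is continuous, and with it $\XX$ is called a $p$-Banach space. Renorming does not affect the conditions in Theorem~\ref{thm:main}, so we work in this setting.

\begin{lemma}\label{lem:cube}
Let $\XB$ be a basis of a $p$-Banach space $\XX$ with $C:=\Phi(1)<\infty$. There is $K=K(p,C)$ such that, if $f\in\XX$, $\varepsilon=\varepsilon(f)$, and $\abs{\xx_n^*(f)}\ge1$ for all $n$ in a finite set $A$, then $\norm{h}\le K\norm{f}$ for every $h$ in the cube
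\[
Q(A):=\Bigl\{\sum_{n\in A}a_n\,\varepsilon_n\,\xx_n\colon 0\le a_n\le1\Bigr\}.
\]
\end{lemma}

\begin{proof}
Define $\delta>0$ by $2C^p\delta^p=2^p-1$. For $s\ge 1$ consider the layer
\[
A_s=\{n\in A\colon s\le\abs{\xx_n^*(f)}<(1+\delta)s\}.
\]
Let $u=\sum_{n\in A_s}a_n\varepsilon_n\xx_n$ be a vector of largest norm, say $M$, in the compact set $Q(A_s)$, and let $B=\{n\in A_s\colon a_n\ge1/2\}$. The vectors
\[
v=2u-\Ind_{\varepsilon,B}\quad\text{and}\quad
w=\delta^{-1}\bigl(S_B(f/s)-\Ind_{\varepsilon,B}\bigr)
\]
belong to $Q(A_s)$, so their norms are at most $M$. Since $S_B(f/s-\delta w)=\Ind_{\varepsilon,B}$, the hypothesis gives $\norm{\Ind_{\varepsilon,B}}\le C\norm{f/s-\delta w}$. Therefore
\[
(2^p-1)M^p\le\norm{2u}^p-\norm{v}^p\le\norm{\Ind_{\varepsilon,B}}^p
\le C^p\bigl(s^{-p}\norm{f}^p+\delta^pM^p\bigr).
\]
By the choice of $\delta$, this says that
\begin{equation}\label{eq:layer}
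\max_{g\in Q(A_s)}\norm{g}=M\le\frac{\norm{f}}{\delta s}.
\end{equation}
The layers with $s=(1+\delta)^k$, $k=0,1,\dots$, partition $A$. Splitting $h\in Q(A)$ accordingly, we obtain
\[
\norm{h}^p\le\sum_{k=0}^\infty\frac{\norm{f}^p}{\delta^p(1+\delta)^{kp}}=K^p\norm{f}^p,
\qquad K:=\frac{1}{\delta\,(1-(1+\delta)^{-p})^{1/p}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{it:one}. Let $f\in\XX$, let $A$ be finite and nonempty, and suppose that $b:=\min_{n\in A}\abs{\xx_n^*(f)}>0$. Both $\Ind_{\varepsilon(f),A}$ and $S_A(f)/(b\osc(f,A))$ lie in $Q(A)$, so Lemma~\ref{lem:cube} applied to $f/b$ yields
\[
b\norm{\Ind_{\varepsilon(f),A}}\le K\norm{f},\qquad
\norm{S_A(f)}\le K\osc(f,A)\norm{f}.
\]
If $b=0$, then \eqref{eq:tqg} is trivial, and $\osc(f,A)<\infty$ forces $S_A(f)=0$. Thus \ref{it:tqg} and \ref{it:bou} hold.

Clearly \ref{it:bou} implies \ref{it:one}. Finally, assume \ref{it:tqg}, and let $\abs{\xx_n^*(f)}=b>0$ for all $n\in A$. The finite sets $G=\{n\colon\abs{\xx_n^*(f)}>b\}$ and $A\cup G$ are greedy for $f$, and
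\[
S_A(f)=b\,\Ind_{\varepsilon(f),A\cup G}-b\,\Ind_{\varepsilon(f),G}.
\]
Each term on the right has norm at most $\tqg\norm{f}$. Hence $\Phi(1)\le2^{1/p}\tqg$, which gives \ref{it:one}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The rest of this section concerns the size of the constants.

\begin{remark}
We have $S_{A_s}(f)\in(1+\delta)s\,Q(A_s)$, so \eqref{eq:layer} gives $\norm{S_{A_s}(f)}\le(1+1/\delta)\norm{f}$. Normalizing so that $b=1$ and counting the nonempty layers, we recover the logarithmic bound of \cite[Corollary 2.5]{AAB}:
\[
\Phi(t)\le\Bigl(1+\frac1\delta\Bigr)\Bigl(1+\frac{\log(1/t)}{\log(1+\delta)}\Bigr)^{1/p},\qquad 0<t\le1.
\]
Also, $\delta\le1$, whence $1-(1+\delta)^{-p}\ge p\delta/4$ by the mean value theorem. So there is $c_p$ depending only on $p$ such that
\begin{equation}\label{eq:order}
\tqg\le K\le c_p\,\Phi(1)^{1+1/p}.
\end{equation}
In a Banach space, $K=2\Phi(1)(1+2\Phi(1))$.
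\end{remark}

A bound of the order \eqref{eq:order} can also be extracted from the estimates in \cite{AAB}. We show that no argument can give a better one.

\begin{proposition}
Given $0<p\le1$ and $N\in\NN$, there is an equivalent $p$-norm on $\ell_p$ for which the unit vector basis has
\[
\Phi(1)\le8N\quad\text{and}\quad\tqg\ge\frac N8\Bigl(\frac N2\Bigr)^{1/p}.
\]
Thus the exponent in \eqref{eq:order} cannot be lowered.
\end{proposition}

\begin{proof}
Put $z=(1,2,\dots,2N,0,0,\dots)$ and
\[
\norm{f}^p=\inf_{\lambda\in\FF}\bigl(\abs{\lambda}^p+\norm{f-\lambda z}_p^p\bigr).
\]
This defines a $p$-norm with $\norm{f}\le\norm{f}_p\le\norm{z}_p\norm{f}$ and $\norm{z}\le1$. Call $\lambda$ small if $\abs{\lambda}\le1/(4N)$.

Suppose that $\abs{f_k}=1$ for all $k\in A$. If $\lambda$ is small, then $\abs{f_k-\lambda z_k}\ge1/2$ on $A$. Otherwise the numbers $k\abs{\lambda}$ are more than $1/(4N)$ apart, so $\abs{f_k-\lambda z_k}\ge1/(8N)$ on $A$ with at most one exception, for which the term $\abs{\lambda}^p$ compensates. Hence $8N\norm{f}\ge\abs{A}^{1/p}\ge\norm{S_A(f)}$.

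Now take the greedy set $A=\{N+1,\dots,2N\}$ of $z$. At least $N/2$ coordinates of $\Ind_{\varepsilon(z),A}-\lambda z$ have modulus at least $1/8$: those in $A$ if $\lambda$ is small, and those in $[N/2,N]$ if it is not. So $\tqg\ge N\norm{\Ind_{\varepsilon(z),A}}\ge N(N/2)^{1/p}/8$.
\end{proof}

\section{Near unconditionality without bounded-oscillation unconditionality}\label{sect:example}\noindent
In the examples of \cite[Theorems 3.1 and 4.5]{AAB}, a long block of equal coefficients is cancelled by a single large coefficient. We keep this idea, but we produce the cancellation by a triangular change of coordinates, similar to the one used for another purpose in \cite[Lemma 4.3]{AAB}.

From now on $1\le p<\infty$. On the space $c_{00}$ of finitely supported sequences consider the $p$-convexification of Schreier's norm \cite{Schreier},
\[
\norm{a}_\Sc=\sup\Bigl\{\Bigl(\sum_{n\in F}\abs{a_n}^p\Bigr)^{1/p}\colon \emptyset\ne F\subset\NN,\ \abs{F}\le\min F\Bigr\}.
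\]
It lies between $\norm{a}_\infty$ and $\norm{a}_p$, and
\begin{equation}\label{eq:schreier}
\frac{t^p}{2}\,\abs{\{n\colon\abs{a_n}\ge t\}}\le\norm{a}_\Sc^p\le\sup_n n\abs{a_n}^p,\qquad t>0.
\end{equation}
Indeed, the last $\lceil m/2\rceil$ elements of a set of size $m$ form an admissible set $F$, and $\sum_{n\in F}1/n\le1$ for every admissible $F$.

Suppose we are given vectors $u_n\in\FF^{d_n}$, $n\in\NN$, with
\begin{equation}\label{eq:flat}
\norm{u_n}_p=1\quad\text{and}\quad\lim_n\norm{u_n}_\infty=0.
\end{equation}
Cut $\NN$ into consecutive blocks of lengths $1+d_n$, and write each $f\in c_{00}$ as $f=(a_1,y_1,a_2,y_2,\dots)$ with $a_n\in\FF$ and $y_n\in\FF^{d_n}$. Let $\XX$ be the completion of $c_{00}$ under the norm
\begin{equation}\label{eq:norm}
\norm{f}=\max\Bigl\{\norm{(a_n)_{n=1}^\infty}_\Sc,\ \Bigl(\sum_{n=1}^\infty\norm{y_n-a_nu_n}_p^p\Bigr)^{1/p}\Bigr\}.
\end{equation}
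The triangle inequality gives
\begin{equation}\label{eq:squeeze}
\tfrac12\norm{f}_\infty\le\norm{f}\le2\norm{f}_p,\qquad f\in c_{00}.
\end{equation}

\begin{lemma}\label{lem:NU}
The unit vectors form a normalized, nearly unconditional Schauder basis of $\XX$ that satisfies \eqref{eq:dem}.
\end{lemma}

\begin{proof}
The unit vectors have norm one. A partial sum projection that stops in the $N$th block does not increase the first term in \eqref{eq:norm}. In the second term it deletes the summands with $n>N$ and replaces $y_N-a_Nu_N$ with
\[
P(y_N-a_Nu_N)-a_N(u_N-Pu_N)
\]
for some coordinate projection $P$. So the image of $f$ has norm at most $\norm{f}+\abs{a_N}\le2\norm{f}$, and we have a Schauder basis.

Fix $0<t\le1$. By \eqref{eq:flat}, the total number $R(t)$ of entries of the vectors $u_n$ with modulus greater than $t/2$ is finite. Let $f\in c_{00}$ with $\norm{f}_\infty\le1$, and let $A$ be a nonempty set on which the coefficients of $f$ have modulus at least $t$. By \eqref{eq:schreier}, at most $2t^{-p}\norm{f}^p$ elements of $A$ are positions of the scalars $a_n$. Since $\abs{a_n}\le1$, each of the others, with at most $R(t)$ exceptions, gives an entry of some $y_n-a_nu_n$ of modulus at least $t/2$. As $t\le2\norm{f}$ by \eqref{eq:squeeze}, we get
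\[
\abs{A}\le2t^{-p}\norm{f}^p+(2/t)^p\norm{f}^p+R(t)\le(2+R(t))(2/t)^p\norm{f}^p.
\]
Taking limits of partial sums extends this bound to all $f\in\XX$ with $\norm{f}_\infty\le 1$. By \eqref{eq:squeeze}, $\norm{S_A(f)}\le2\abs{A}^{1/p}$, and near unconditionality follows. The same two estimates with $t=1$ and $f=\Ind_{\varepsilon,A}$ give \eqref{eq:dem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Partition $\NN$ into the sets $F_j=\{n\colon j!\le n<(j+1)!\}$, $j\in\NN$, and put $m_n=\lceil(j+2)!/n\rceil$ for $n\in F_j$. Then $m_n>j+2$ on $F_j$, so $m_n\to\infty$. Apply Lemma~\ref{lem:NU} with
\[
u_n=w_{m_n},\quad\text{where}\quad w_m=m^{-1/p}(1,\dots,1)\in\FF^m.
\]
It remains to see that $\Phi(1)=\infty$. Given $j$, define $f$ by $a_n=m_n^{1/p}$ and $y_n=a_nu_n=(1,\dots,1)$ for $n\in F_j$, all other blocks being zero. The second term in \eqref{eq:norm} vanishes, so by \eqref{eq:schreier},
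\[
\norm{f}^p\le\max_{n\in F_j}n\,m_n\le2\,(j+2)!.
\]
Let $A$ be the set of positions of the vectors $y_n$, $n\in F_j$. Then $\osc(f,A)=1$ and
\[
\norm{S_A(f)}^p=\sum_{n\in F_j}m_n\ge(j+2)!\sum_{n\in F_j}\frac1n\ge(j+2)!\,\log(j+1).
\]
Hence $\Phi(1)^p\ge\frac12\log(j+1)$ for every $j$.
\end{proof}

The basis in \cite[Theorem 3.1]{AAB} has one more feature. It is \emph{lattice partially unconditional}, which means that for some $C$
\[
\Bigl\lVert\sum_{n\in A}b_n\,\xx_n\Bigr\rVert\le C\Bigl\lVert\sum_{n\in A}c_n\,\xx_n\Bigr\rVert
\quad\text{whenever}\quad\max_{n\in A}\abs{b_n}\le\min_{n\in A}\abs{c_n}.
\]
As in \cite{AAB}, this can be arranged by adding blocks of small entries. In our setting it only takes another choice of the vectors $u_n$.

\begin{proposition}
The basis in Theorem~\ref{thm:example} can be chosen to be lattice partially unconditional.
\end{proposition}

\begin{proof}
With $m_n$ and $w_m$ as above, set $r_0=0$ and $r_n=2r_{n-1}+1+m_n$, and apply Lemma~\ref{lem:NU} with $u_n=2^{-1/p}(w_{m_n},w_{r_n})$. The first $n$ blocks then contain $2r_n$ coordinates in all. Write $y_n=(y_n',y_n'')\in\FF^{m_n}\times\FF^{r_n}$. Taking $a_n=(2m_n)^{1/p}$ and $y_n=a_nu_n$ for $n\in F_j$, and projecting onto the positions of these $y_n'$, we get $\Phi(1)^p\ge\frac14\log(j+1)$ as before.

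By \eqref{eq:squeeze} and homogeneity, it now suffices to bound the cardinality of the support of $f\in c_{00}$ by a fixed multiple of $\norm{f}^p$, assuming that all nonzero coefficients of $f$ have modulus at least $1$. Put $\alpha_n=a_n(2r_n)^{-1/p}$, and let $N$ be the last $n$ with $\abs{\alpha_n}>1/2$, or $N=0$ if there is none. In either case $2r_N\le2^p\norm{f}^p$. For $n>N$, each entry of $y_n''$ is zero or has modulus at least $1$, so its distance to $\alpha_n$ is at least $\abs{\alpha_n}$. Consequently,
\[
\abs{a_n}^p=2r_n\abs{\alpha_n}^p\le2\norm{y_n-a_nu_n}_p^p,
\]
and hence $\norm{y_n}_p\le3\norm{y_n-a_nu_n}_p$. We conclude that
\[
\abs{\supp(f)}\le2r_N+\sum_{n>N}\bigl(\abs{a_n}^p+\norm{y_n}_p^p\bigr)\le(2^p+2+3^p)\norm{f}^p.\qedhere
\]
\end{proof}

\end{document}
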